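# Maximal Leggett–Garg violations in a noisy qubit ensemble at macroscopic resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether a Leggett–Garg violation in an ensemble of $N$ qubits can be large, robust to noise and macroscopic at the same time. For a uniformly driven ensemble, we prove that central binning reaches the algebraic maximum $K=3$ as $N\to\infty$, despite individual dephasing and dissipation. We then construct a reversible amplifier from two-body couplings whose strength does not grow with $N$. At any fixed individual noise rates it brings $K$ arbitrarily close to 3, with outcome bins separated by almost $N$ and a detector that resolves the magnetization only to a fixed fraction of $N$. With a two-outcome Lüders detector, the same amplifier approaches the Lüders bound $3/2$ up to an error independent of $N$. A converse bound shows that, under dephasing and with moderate drives, no violation survives at such a resolution if the pair couplings vanish with $N$. All results are analytical.

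## I. Introduction

The Leggett–Garg inequality (LGI), $K\le1$, tests whether a large object always has definite properties that can be measured without disturbance [1,2]. A convincing test must face two routes to classical behavior, decoherence and coarse-grained measurement. Both can be studied in an ensemble of $N$ qubits.

For a noiseless large spin, Budroni and Emary [3] showed that a detector resolving individual levels gives $K\to3$ (see also [4]). Lambert *et al.* [5] added noise and compared six measurement schemes. Central binning was numerically the most robust, but its two bins are adjacent. Extreme-state binning has bins separated by $N$, but gives only $K\to1.055$ and is fragile under dissipation. With the Lüders update rule, the violation disappeared for $N>20$. They concluded that one must choose between robustness and macroscopicity, and asked whether engineered dynamics could do better.

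Kofler and Brukner [6] showed that a precessing spin looks classical at resolutions much coarser than $\sqrt N$. An $N$-body Hamiltonian restores the violation [7], but decoherence removes it again [8]. Gallego and Dakić [9] obtained a violation at resolution of order $\sqrt N$ as $N\to\infty$. They conjectured that their description of sequential measurements withstands local noise, and asked whether any coarser scale is possible. Finite-size violations, such as $K\approx1.32$ at $N=370$, have been predicted for a dephased interacting spin [10]. We know of no earlier proof of a violation at resolution proportional to $N$ with bounded two-body couplings and fixed noise rates.

Our main results are of two kinds. First, in the model of Ref. [5], the centrally binned violation tends to the largest value possible, even with individual noise. Second, under individual noise, pair interactions remove the conflict between robustness and macroscopicity. They allow $K\approx3$, a bin separation close to $N$ and a resolution proportional to $N$ in a single protocol.

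The construction builds on several known ideas. Encoding a qubit into a cat state, measuring and decoding appears in Ref. [7]. Spin amplification [11] and interaction echoes [12] are established tools. Zhang *et al.* [13] and Yin [14] proposed fast preparation of cat states by collective interactions, with numerically assessed accuracy. Speed is not enough for our purpose, however. Such encoding takes a time at least of order $(\log N)/N$ [14], so the product of $N$, the noise rate and the duration diverges. The new ingredient is an amplifier whose sensitivity to noise provably grows no faster than its signal.

## II. The Leggett–Garg inequality

We use
$$K=C_{21}+C_{32}-C_{31},\qquad C_{\beta\alpha}=\langle Q_\beta Q_\alpha\rangle ,\tag{1}$$
where $Q_\alpha\in[-1,1]$ is the outcome at time $t_\alpha$. Each correlator is obtained in its own runs, with the same dynamics. Macrorealism implies $K\le1$, and the algebraic maximum is 3.

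Our initial states are eigenstates of the measured observable. The first measurement therefore causes no disturbance, and $Q_1$ is independent of later outcomes. Let "on" and "off" label runs with and without the measurement at $t_2$. Since $ab+bc-ac\le1$ on $[-1,1]^3$,
$$K\le1+\big|\langle Q_3\rangle_{\rm on}-\langle Q_3\rangle_{\rm off}\big|.\tag{2}$$
If $Q_1=Q_2=+1$ except with probability $\eta$, then
$$K=1+\langle Q_3\rangle_{\rm on}-\langle Q_3\rangle_{\rm off}+O(\eta).\tag{3}$$

## III. Model & measurement schemes

Let $X_i,Y_i,Z_i$ be Pauli operators, with $Z=+1$ in the ground state $|0\rangle$, and let $a_i=|0\rangle\langle1|_i$. Collective spin components are denoted $S_x=\frac12\sum_iX_i$ and so on. The measured magnetization is $M=\frac12\sum_iZ_i$, which is $-J_z$ in Ref. [5]. We use the master equation of that work ($\hbar=1$),
$$\dot\rho=-i[H(t),\rho]+\sum_i\mathcal N_i\rho+2\Gamma_D\mathcal L[M]\rho+\Gamma_L\mathcal L\Big[\sum_ia_i\Big]\rho,\tag{4}$$
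$$\mathcal N_i=\tfrac12\gamma_D\mathcal L[Z_i]+\gamma_L\mathcal L[a_i],$$
where $\mathcal L[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. We abbreviate $\gamma=\gamma_D+\gamma_L$ and $\gamma_2=\gamma_D+\gamma_L/2$.

As in Ref. [5], measurements are instantaneous. A detector of resolution $\sigma$ returns a reading $y$, with Kraus operator
$$E_y=(2\pi\sigma^2)^{-1/4}e^{-(y-M)^2/4\sigma^2}.\tag{5}$$
The reading is then binned to give $Q$. The case $\sigma=0$ denotes the von Neumann (VN) measurement, which projects onto the eigenspaces of $M$.

If the reading is ignored, the measurement acts as a random rotation $e^{-i\phi M}$. The angle $\phi$ is uniform for $\sigma=0$, and otherwise Gaussian with variance $1/4\sigma^2$.

### A. von Neumann binning with a uniform drive

We begin with $H=\Omega S_x$, $\sigma=0$ and measurement times $0,\tau,2\tau$.

**Result 1.**

*(a) Take the fully excited initial state and central binning, with $\Gamma_D=\Gamma_L=0$ and fixed $\Omega>0$, $\gamma_D$, $\gamma_L$. If $\gamma_L>0$ or $\gamma_D<2\Omega$, then $\sup_\tau K\to3$ as $N\to\infty$.*

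*(b) Take the ground state, and allow all four noise channels. If*
$$\kappa\equiv\gamma_D+\gamma_L+\Gamma_D+N\Gamma_L=o(\sqrt N\,\Omega),$$
*then $K\to3$ for a suitable $\tau$ and a suitable threshold between the two bins.*

Part (a) is the setting of the first main result of Ref. [5]. The proof is in Appendix A1.

### B. A reversible amplifier

In the rest of this section $\Gamma_D=\Gamma_L=0$. We call a protocol *admissible* if it starts in $|0\rangle^{\otimes N}$ and uses only:

- pair interactions of norm at most $\chi$ per pair, with $\chi>0$ independent of $N$;
- single-qubit fields of strength at most $\Omega_N$, where $\Omega_N\to\infty$ arbitrarily slowly.

The amplifier copies information from a *seed* of $r$ qubits onto a macroscopic *display*. Let $s=\sum_{i\in\rm seed}Z_i$ and $g=\pi/2$. Given a fraction $p$ of the ensemble, set
$$L=\lfloor\log_6(pN)\rfloor,\qquad n_k=2^{k-1}\lfloor pN/2^L\rfloor\quad(1\le k\le L).\tag{6}$$
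The amplifier consists of blocks $B_1,\dots,B_L$ of sizes $n_k$, which start in the ground state. Note that $3^L\le n_1<6\cdot3^L$, $n_L=pN/2-o(N)$ and $\sum_kn_k=pN-o(N)$.

The display is a further block $B_{L+1}$, of size $n_{L+1}=\Theta(N)$, polarized along $-x$. We fix a constant $\lambda\ge2$ with $n_{L+1}\le\lambda n_L$.

*Encoding* consists of steps $0,1,\dots,L$, with Hamiltonians and durations
$$H_0=\pm\tfrac12\chi\,(s-s_0)\,S_y^{(1)},\qquad \tau_0=2u\,g^{-L}/\chi,\tag{7}$$
$$H_k=\chi\,S_x^{(k)}S_y^{(k+1)},\qquad \tau_k=\pi/(\chi n_k).\tag{8}$$
Here $u>0$ and $s_0$ are constants, and superscripts label blocks. *Decoding* applies the steps in reverse order with $\chi\to-\chi$.

Step 0 tilts $B_1$ by the small angle $v_sg^{-L}$, where $v_s=\pm u(s-s_0)$. Each later step passes the tilt to the next block through the map $f(x)=\sin gx$. The outcome is described by
$$F(v)=\lim_{L\to\infty}f^{\circ L}(vg^{-L}).$$
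This function is odd and nondecreasing, with $F(\infty)=1$ and $|F(v)-v|\le|v|^3/3$ (Appendix A2).

Our protocols have total duration $T=O(g^{-L}+1/\Omega_N)\to0$. Omitting the noise on the $r$ seed qubits therefore changes any probability by only $O(r\gamma T)=o(1)$. We omit it from here on, so that encoding and decoding conserve $s$. The noise on all other qubits is kept.

**Lemma 1 (amplification).** *Let the seed have a definite value of $s$, and let $\langle X_i\rangle\to-1$ uniformly over the display. Then, as $N\to\infty$:*

*(i) after encoding, the display polarization $2S_z^{(L+1)}/n_{L+1}$ tends to $F(v_s)$ in probability;*

*(ii) after encoding, $\langle Z_i\rangle\ge1-v_s^2/2-o(1)$ uniformly over the amplifier;*

*(iii) if decoding follows immediately, the display returns to $\langle X_i\rangle\to-1$.*

**Lemma 2 (echo).** *Encoding followed immediately by decoding changes any matrix element of the seed state, between eigenvectors with values $s$ and $s'$, by at most*
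$$18(\lambda+1)\,\frac{\gamma}{\chi}\,|v_s-v_{s'}|+o(1).\tag{9}$$

The proofs are in Appendices A2 and A3. The bound (9) does not grow with $N$, although the display suffers a diverging number of errors. Almost all of these errors occur while it carries no information about the seed.

### C. Coarse-grained extreme binning

For $0<\epsilon<1$, assign $Q=\pm1$ if $\pm y\ge(1-\epsilon)N/2$, and $Q=0$ otherwise. The two bins are separated by $(1-\epsilon)N$.

**Result 2.** *For every $\gamma_D,\gamma_L\ge0$, $\chi>0$ and $0<\epsilon<1$, there are an admissible protocol and a constant $c>0$ such that*
$$\liminf_{N\to\infty}K\ge3-\epsilon\qquad\text{for all resolutions }0\le\sigma\le cN.\tag{10}$$
*The same holds for central binning.*

Letting $\epsilon\to0$ slowly gives $K\to3$, with bin separation $N-o(N)$, for any resolution $\sigma=o(N)$ and any fixed individual noise rates.

The protocol encodes a superposition of $r+1$ seed values into macroscopically different magnetizations, all inside the upper bin. Without a measurement, the echo restores the seed. With a measurement, it almost certainly fails. A second amplifier converts success or failure into the sign of $M$ (Appendix A4).

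### D. Lüders update rule

Next, consider a detector with just two Kraus operators $E_\pm(M)$, which are nonnegative functions of $M$. We require $E_\pm=1$ on the cap $\pm M\ge(1-\epsilon)N/2$, and allow any response between the caps. The centrally binned Lüders measurement of Ref. [5] is an example.

**Result 3.** *For every $0<\epsilon<1$ there are an admissible protocol and a constant $C(\epsilon)$ such that, for every such detector,*
$$\liminf_{N\to\infty}K\ge\frac32-C(\epsilon)\,\frac{\gamma}{\chi}.\tag{11}$$
*At each measurement time, $M$ lies in one of the two caps with probability tending to one.*

Here the state at $t_2$ is a superposition of two almost fully and oppositely polarized magnets. The violation persists as $N\to\infty$ whenever $\gamma/\chi<1/[2C(\epsilon)]$. The value $3/2$ is the maximum for two-outcome Lüders projections [15]. The proof is in Appendix A4.

## IV. Macroscopicity

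Reference [5] quantifies macroscopicity by the worst-case separation of the bins, which is $(1-\epsilon)N$ in Results 2 and 3. That separation does not by itself establish coherence across the gap. For example, setting $\Omega\tau=2\sqrt{x/N}$ in the extreme-state formula of Ref. [5] gives
$$K\to e^{-x}+e^{-2x}-e^{-4x}.$$
The maximum is $1.055$, yet the opposite extreme state is never populated in this limit.

Resolution is a stricter criterion. The measurement (5) multiplies coherences between magnetizations $m$ and $m'$ by $e^{-(m-m')^2/8\sigma^2}$, so it barely affects those with $|m-m'|\ll\sigma$. In Result 2, the violation comes from coherence between branches that lie in one bin and differ by a fixed fraction of $N$. In Result 3, it comes from coherence across the whole gap.

The following bound shows what such violations require.

**Result 4.** *Consider Eq. (4) with any Hamiltonian satisfying $\|[H(t),M]\|\le h$, starting from an eigenstate of $M$. Let $\Gamma_*=\Gamma_D+\gamma_D/N>0$. For any measurement times and any binning of the detector (5),*
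$$K\le1+\frac{0.6}{\sigma}\left(\frac{h}{\Gamma_*}\right)^{1/3}.\tag{12}$$

The proof is in Appendix A5. For pair interactions of norm at most $\chi$ and single-qubit terms of norm at most $\Omega$, we may take $h=\chi N^2+\Omega N$. Then
$$K\le1+0.6\,\frac N\sigma\left(\frac{\chi+\Omega/N}{\gamma_D}\right)^{1/3}.\tag{13}$$
Suppose that $\sigma\propto N$, that $\gamma_D>0$ is fixed and that $\Omega=o(N)$. Any coupling $\chi$ that tends to zero with $N$ then excludes a limiting violation, whereas by Result 2 any fixed $\chi>0$ permits a nearly maximal one. In this sense the scaling of the coupling in Result 2 is optimal.

For fixed collective dephasing $\Gamma_D>0$ and $h=O(N^2)$, Eq. (12) excludes a violation at $\sigma\gg N^{2/3}$. Results 2 and 3 therefore cannot be extended to that case.

## V. Experimental realizations

Result 1 needs only the uniform drive and level-resolving readout considered in Ref. [5]. Results 2 and 3 need $O(\log N)$ addressable sub-ensembles, with switchable collective couplings of either sign. No feedback, post-selection or error correction is used.

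The readout must also be fast. In the estimate of Appendix A3, an idle time $t_m$ at $t_2$ adds an echo error of order $\gamma Nt_m$, so $t_m$ should scale as $1/N$. A pointer coupled to every qubit with fixed strength reaches resolution $cN$ in a time of this order.

We have not optimized the constants. The value of $C(\epsilon)$ is large, and some error estimates decay only as about $N^{-0.05}$. Results 2 and 3 establish what is possible in principle and are not near-term proposals.

## VI. Discussion

For individual noise, the choice between a robust violation and a macroscopic one is a feature of the uniform drive. With pair interactions of fixed strength, $K$ can approach 3 while the bin separation and the detector resolution are both extensive. The scale $\sqrt N$ is thus not a fundamental limit for noise acting at a fixed rate. This is consistent with Refs. [6,9], which have no entangling dynamics between measurements. It is also consistent with the fragility of cat states under noise of fixed *strength* [16], since our superpositions are macroscopic only for a time of order $1/\chi N$.

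We have not determined the best dependence of $c$ on $\chi/\gamma$, or the best resolution under fixed collective noise. As in Ref. [5], the clumsiness loophole [2] requires separate control experiments.

## Appendix A: Analytical results

### 1. Uniform drive

*Part (a).* Put $Q=+1$ for $M<0$ and $Q=-1$ otherwise. In this part, write $y=-\langle Y_i\rangle$ and $z=-\langle Z_i\rangle$. Then
$$\dot y=-\Omega z-\gamma_2y,\qquad\dot z=\Omega y-\gamma_L(1+z),\qquad(y,z)|_{t=0}=(0,1).$$
The stationary value is $z_\infty=-\gamma_L\gamma_2/(\Omega^2+\gamma_L\gamma_2)\le0$. Let $\nu^2=\Omega^2-(\gamma_2-\gamma_L)^2/4$.

If $\nu^2>0$, then $z-z_\infty$ is a damped sinusoid, so $z$ has a first zero $t_*\le\pi/\nu$. If $\nu^2\le0$, the hypothesis forces $\gamma_L>0$. Then $z_\infty<0$, and a first zero $t_*$ again exists. In both cases $y<0$ on $(0,t_*]$, and hence $\dot z(t_*)<0$.

Fix $\tau$ slightly above $t_*/2$, so that $z(\tau)>0>z(2\tau)$. A rotation by $\phi$ at time $\tau$ replaces $y$ by $y\cos\phi$. The $x$ component it creates does not couple to $z$. The final polarization is therefore
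$$z_\phi=z(2\tau)+G(\tau)\,|y(\tau)|\,(1-\cos\phi),$$
$$G(\tau)=\Omega\,e^{-(\gamma_2+\gamma_L)\tau/2}\,\frac{\sin\nu\tau}{\nu}>0.$$
For each $\phi$ the state is a product state, so $M/N$ concentrates at its mean. Equation (3) gives
$$\lim_{N\to\infty}K=3-2\Pr{}_\phi(z_\phi<0).$$
As $\tau\downarrow t_*/2$, we have $z(2\tau)\to0$ while $G|y|$ stays bounded away from zero. The probability therefore vanishes.

*Part (b).* Let $\hat n=N/2-M$ count excitations. Fix a large $\bar n$ and take the smallest $\tau$ with $N\sin^2\Omega\tau=\bar n$. Put $Q=-1$ if $\hat n\ge\bar n-\bar n^{2/3}$, and $Q=+1$ otherwise.

Without noise, $\hat n$ is binomial at each time and for each $\phi$, with mean at most $\bar n$. The mean tends to $\bar n/4$ at $t_2$ and equals $\bar n\cos^2(\phi/2)$ at $t_3$. The unmeasured run corresponds to $\phi=0$. Chebyshev's inequality and Eq. (3) give $K\ge3-O(\bar n^{-1/6})$ for large $N$.

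Now write the noise with the jump operators
$$\sqrt{2\gamma_D}\,a_i^\dagger a_i,\qquad\sqrt{\gamma_L}\,a_i,\qquad\sqrt{2\Gamma_D}\,\hat n,\qquad\sqrt{\Gamma_L}\sum_ia_i.$$
Let $R$ be the sum of $J^\dagger J$ over these operators $J$. On the symmetric subspace, $R$ is a function of $\hat n$ bounded by $2\kappa\hat n^2$.

Applied to a noiseless state, the dissipator has trace norm at most $\langle R\rangle+\langle R^2\rangle^{1/2}$, which is $O(\kappa)$ at fixed $\bar n$. By Duhamel's formula, noise changes $K$ by $O(\kappa\tau)=O(\kappa/\sqrt N\Omega)\to0$. Finally, let $\bar n\to\infty$ slowly. ∎

### 2. Amplification

*The function $F$.* On $[0,1]$, the map $f$ is increasing and $gx-(gx)^3/6\le f(x)\le gx$. For $v\ge0$, the sequence $f^{\circ L}(vg^{-L})$ is therefore eventually nonincreasing, and converges.

Put $\xi_1=vg^{-L}$ and $\xi_{k+1}=f(\xi_k)$. Then $g\xi_k\le vg^{k-L}$, so
$$0\le v-\xi_{L+1}=\sum_{k=1}^Lg^{L-k}(g\xi_k-\xi_{k+1})\le\frac{v^3}{6(1-g^{-2})}\le\frac{v^3}3 .$$
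Also $F(gv)=f(F(v))$, and iterating $f$ takes every point of $(0,1]$ to 1. Hence $F(\infty)=1$. Negative $v$ follow by oddness.

*Step 0.* Let $v=v_s$ and $\alpha=vg^{-L}$. The qubits of $B_1$ evolve independently, with Bloch equations
$$\dot x=\omega z-\gamma_2x,\qquad\dot z=-\omega x+\gamma_L(1-z),\qquad\omega=\alpha/\tau_0.$$
These imply $|x|\le|\alpha|$ and $1-z\le\alpha^2$. Consequently
$$|x(\tau_0)-\alpha|\le|\alpha|^3+\gamma_2\tau_0|\alpha|=O(g^{-2L}).$$

*Step $k\ge1$.* Each $X_i$ with $i\in B_k$ commutes with $H_k$, and $\mathcal N_i^\dagger X_i=-\gamma_2X_i$. Thus the algebra generated by these $X_i$ and by all operators on $B_{k+1}$ is closed under the Heisenberg evolution.

On this algebra the dynamics has an exact classical description. The $X_i$ are signs that flip independently at rate $\gamma_2/2$. Given their history, every qubit of $B_{k+1}$ undergoes the same single-qubit channel. Up to an error $O(\gamma\tau_k)$, this channel is a rotation about $y$ by the angle
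$$\Theta_k=\frac g{\tau_k}\int_0^{\tau_k}x_k(t)\,dt,\qquad x_k=2S_x^{(k)}/n_k.$$
The flips give $\mathbb E|x_k(t)-x_k(0)|\le\gamma_2t$.

Let $e_k=\mathbb E|x_k(0)-\xi_k|$. For $k<L$, the block $B_{k+1}$ is exactly in its ground state when step $k$ begins, because that state is unaffected by the noise. Its qubits are then conditionally independent, so
$$e_{k+1}\le ge_k+n_{k+1}^{-1/2}+O(\gamma\tau_k),\qquad e_1\le n_1^{-1/2}+O(g^{-2L}).$$
Since $n_k\ge3^L$ and $g<\sqrt3<g^2$, we obtain
$$\max_ke_k=O\big[(g/\sqrt3)^L\big]\to0.$$
Hence $\mathbb E|\Theta_k-g\xi_k|\to0$ uniformly in $k\le L$.

*Part (i).* The display is uncorrelated with the amplifier before step $L$. Its two-qubit marginals tend to the pure product state along $-x$. Given the history, its final polarization thus has mean $\sin\Theta_L+o(1)$ and variance $o(1)$. Moreover, $\sin\Theta_L\to F(v)$ in probability.

*Part (ii).* After step $k-1$, a qubit of $B_k$ has
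$$\langle Z_i\rangle=\mathbb E\cos\Theta_{k-1}+o(1)\ge1-v^2/2-o(1).$$
For $k=1$, use $1-z\le\alpha^2$ instead. The noise never decreases $\langle Z_i\rangle$. During step $k$, the Hamiltonian changes it at a rate at most $\chi\langle(S_y^{(k+1)})^2\rangle^{1/2}$.

The correlators $\langle Y_jY_{j'}\rangle$ within $B_{k+1}$ start at $o(1)$, and they only decay because $Y_jY_{j'}$ commutes with $H_k$. The total loss is therefore $\chi\tau_k\,o(n_{k+1})=o(1)$. Later steps do not act on $B_k$.

*Part (iii).* The classical description covers step $L$ and its reverse together. The net rotation of the display has mean absolute value $O(\gamma\tau_L)\to0$. Subsequent steps do not act on the display. ∎

### 3. Echo

Let $W(t)$ be the noiseless propagator of an echo, which equals the identity at the end. For any operator $O$, put $O(t)=W(t)OW(t)^\dagger$. Differentiating $\operatorname{tr}[\rho(t)O(t)]$, with $\rho(t)$ the noisy state, gives
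$$\langle O\rangle_{\rm final}-\langle O\rangle_{\rm initial}=\int dt\sum_i\operatorname{tr}\big[\rho(t)\,\mathcal N_i^\dagger O(t)\big].\tag{A1}$$
In the spirit of Lieb–Robinson bounds [17], define the influence of qubit $i$ on $O$ by
$$I_i(O)=\max_{|\mathbf e|=1}\big\|[e_xX_i+e_yY_i+e_zZ_i,\,O]\big\|.$$
We have $ZOZ-O=Z[O,Z]$ and $\mathcal L[a]^\dagger O=\frac12(a^\dagger[O,a]+[a^\dagger,O]a)$. It follows that $\|\mathcal N_i^\dagger O\|\le\gamma I_i(O)$.

*Steps $1,\dots,L$ and their reverses.* Suppose that $O$ is supported on the seed and $B_1$, with $I_i(O)\le b$ on $B_1$. We claim that throughout these steps
$$I_i(O(t))\le b\,g^{k-1}\qquad(i\in B_k).\tag{A2}$$

Let $O'$ be the evolved operator just before step $k$. It acts trivially on $B_{k+1}$. During the step it is conjugated by $\exp(-i\theta S_x^{(k)}S_y^{(k+1)})$, with $0\le\theta\le\pi/n_k$.

Influences in earlier blocks are unchanged. In each eigenspace of $S_y^{(k+1)}$, the qubits of $B_k$ undergo single-qubit rotations, so their influences do not increase.

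For $i\in B_{k+1}$, the evolved operator equals
$$\tfrac12(O_++O_-)+\tfrac12Y_i(O_+-O_-),\qquad O_\pm=e^{\mp i\theta S_x^{(k)}/2}O'e^{\pm i\theta S_x^{(k)}/2},$$
up to conjugation by a unitary that does not act on qubit $i$. Its influence is therefore at most
$$\|O_+-O_-\|\le\theta\,\big\|[S_x^{(k)},O']\big\|\le\frac\pi{n_k}\cdot\frac{n_k}2\,bg^{k-1}=bg^k.$$
This proves (A2) by induction, since decoding retraces the same operators. The growth factor $g$ is exactly the small-signal gain of $f$.

During step $k$ or its reverse, only blocks up to $B_{k+1}$ contribute, and
$$\sum_iI_i\le b\,n_kg^k\Big[\lambda+\frac1g\sum_{j\ge0}(2g)^{-j}\Big]\le(\lambda+1)\,b\,n_kg^k.$$
Multiplying by $2\gamma\tau_k$ and summing over $k$ bounds the contribution of these steps to (A1) by
$$\frac{2\pi g}{g-1}(\lambda+1)\frac\gamma\chi\,bg^L\le18(\lambda+1)\frac\gamma\chi\,bg^L.\tag{A3}$$

Now take $O=|s'\rangle\langle s|$, for any unit eigenvectors of the seed with these values. Step 0 turns it into
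$$|s'\rangle\langle s|\otimes V,\qquad V=e^{-i\beta S_y^{(1)}},$$
where $|\beta|$ grows from zero to $|v_s-v_{s'}|g^{-L}$. We may thus take $b=|v_s-v_{s'}|g^{-L}$. Equation (A3) then gives the first term of (9).

*Step 0 and its reverse.* From $\mathcal N_i^\dagger Y_i=-\gamma_2Y_i$,
$$\sum_i\mathcal N_i^\dagger V=i\gamma_2\sin\tfrac\beta2\,\Big(2\cos\tfrac\beta2\,S_y^{(1)}+in_1\sin\tfrac\beta2\Big)V.$$
By the Cauchy–Schwarz inequality, the integrand of (A1) is bounded in modulus by
$$\gamma_2\Big(|\beta|\,\big\langle(S_y^{(1)})^2\big\rangle^{1/2}+n_1\beta^2/4\Big).$$
The second moment equals $n_1/4$ during step 0. To bound it later, apply (A3) to $O=(S_y^{(1)})^2$, for which $b=n_1$. This shows that the moment is $O(n_1g^L)$ when the reverse of step 0 begins. During that step it only relaxes toward $n_1/4$.

Since $\tau_0$ and $\beta$ are $O(g^{-L})$ and $n_1=O(3^L)$, the two steps contribute
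$$O\big[g^{-2L}(3g)^{L/2}+3^Lg^{-3L}\big]=O\big[(3/g^3)^{L/2}\big].$$
This vanishes because $g^3>3$. ∎

### 4. Evaluating $K$

#### Coarse-grained extreme binning (Result 2)

Set $p=\epsilon/8$. Divide the ensemble into a seed of $r$ qubits, two amplifiers $A$ and $A'$ of fraction $p$ each, a display $D$ of $\lfloor pN\rfloor$ qubits, and a display $D'$ containing the rest. For $A$ and $D$ we may take $\lambda=3$.

Choose $u'$ with $F(u')\ge1-p$. Let $u$ be small, with $u^2r^3\le3/4$, and put $c=pu^2$. The protocol is as follows.

1. After $t_1$, rotate the seed to $|+\rangle^{\otimes r}$ and $D$ to $-x$. Encode through $A$ into $D$, with $v_s=us$. The end of this encoding is $t_2$.
2. Decode. Apply the pulse taking $|+\rangle^{\otimes r}$ to $|0\rangle^{\otimes r}$, and rotate $D'$ to $-x$.
3. Encode through $A'$ into $D'$, with $v_s=u'(r-1-s)$. The end of this encoding is $t_3$.

Until they are used, $A'$ and $D'$ remain exactly in the ground state. Neither the noise nor a measurement of $M$ affects them there.

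*The bins.* At $t_1$ and $t_2$, we have $2M/N\ge1-4p-o(1)$. In stage 3, $v_s=-u'$ for $s=r$, and $v_s\ge u'$ for every other value of $s$. By Lemma 1(i), with probability tending to one, $M$ at $t_3$ has the sign of $v_s$ and
$$2|M|/N\ge(1-3p)(1-p)-3p-o(1)\ge1-7p-o(1).$$
At each time, $M$ thus lies at least $pN/2-o(N)$ inside its bin. By Chebyshev's inequality, a reading leaves that bin with probability at most $4u^4+o(1)$. This also holds for central binning.

Let $P$ be the probability that the seed is found in $|+\rangle^{\otimes r}$ after decoding. Equation (3) becomes
$$K=1+2(P_{\rm off}-P_{\rm on})+O(u^4)+o(1).\tag{A4}$$

*Unmeasured run.* Write $|+\rangle^{\otimes r}=\sum_s\sqrt{w_s}\,|s\rangle$, where $|s\rangle$ are Dicke states and $w_s$ are binomial weights. We have $\sum_{s,s'}\sqrt{w_sw_{s'}}\le r+1$ and $|v_s-v_{s'}|\le2ur$. Lemma 2 gives
$$P_{\rm off}\ge1-144\,r(r+1)\,u\,\gamma/\chi-o(1).\tag{A5}$$

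*Measured run.* Given $s$, Lemma 1(i) shows that the rescaled reading at $t_2$ is
$$\tilde y\equiv1+\frac{2y-N}{pN}=F(us)-d+\zeta+o(1)$$
in probability. Here $d\ge0$ is one minus the polarization of $A$, and $\zeta$ is the rescaled detector noise. Three estimates control this expression:

- $|F(us)-us|\le(ur)^3/3\le u/4$.
- By Lemma 1(ii) and Markov's inequality, $\Pr(d>u/4)\le2ur^2+o(1)$.
- The noise $\zeta$ has standard deviation at most $2u^2$, so $\Pr(|\zeta|>u/4)\le64u^2$.

Hence $|\tilde y-us|<u$, except with probability $\eta\le2ur^2+64u^2+o(1)$. Values of $s$ differ by at least 2, so these intervals are disjoint.

Let $\Pi_s$ project onto the seed value $s$. It commutes with $E_y$. For $s\ne s'$, the Cauchy–Schwarz inequality gives
$$\Big\|\Pi_s\!\int\!dy\,E_y\rho E_y\,\Pi_{s'}\Big\|_1\le\sqrt{w_sw_{s'}}\int\!dy\sqrt{\Pr(y|s)\Pr(y|s')}\le2\sqrt{\eta\,w_sw_{s'}}.$$
The last step splits the integral into the interval belonging to $s$ and its complement. For $\sigma=0$ the integrals are sums.

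The block-diagonal part of the state leaves the seed in $\sum_sw_s|s\rangle\langle s|$ after decoding. Since $\sum_sw_s^2=4^{-r}\binom{2r}r\le(\pi r)^{-1/2}$,
$$P_{\rm on}\le(\pi r)^{-1/2}+2(r+1)\sqrt\eta.\tag{A6}$$
Equations (A4)–(A6) yield
$$\liminf_{N\to\infty}K\ge3-\frac2{\sqrt{\pi r}}-O(\sqrt u),$$
uniformly in $\sigma\le cN$. The implied constant depends only on $r$ and $\gamma/\chi$. Choosing $r$ large and then $u$ small proves (10). ∎

#### Lüders update rule (Result 3)

Set $p=\epsilon/6$ and choose $u$ with $F(u)\ge1-p$. Use one seed qubit, two amplifiers $A$ and $A'$ of fraction $p$ each, and a single display containing the rest. We may take $\lambda+1=2/p$. Both encodings use $v_s=us$, with $s=\pm1$.

1. After $t_1$, rotate the seed by $\pi/3$ about $y$, and rotate the display to $-x$. Encode through $A$ to reach $t_2$.
2. Decode, and rotate the seed by a further $\pi/3$.
3. Encode through $A'$ to reach $t_3$.

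By Lemma 1(i), with probability tending to one at $t_2$,
$$2sM/N\ge(1-2p)(1-p)-2p-o(1)>1-\epsilon.$$
The operators $E_\pm$ and $\Pi_{\pm1}$ commute and lie between 0 and 1. They agree whenever $M$ is in the cap labeled by $s$. Therefore
$$\operatorname{tr}\big[\rho\,(E_\pm-\Pi_{\pm1})^2\big]\to0,$$
and $E_\pm\rho E_\pm-\Pi_{\pm1}\rho\,\Pi_{\pm1}\to0$ in trace norm. Asymptotically, the detector acts as a projective measurement of the seed alone.

By Lemma 1(iii), decoding returns the display to $-x$, with or without this measurement. The same is true conditionally on any later seed value whose probability does not vanish. Lemma 1(i) therefore applies to the second encoding, and $Q_3=s$ with probability tending to one.

It follows that $C_{21}$ and $C_{32}$ both tend to $\cos(\pi/3)=1/2$. In the unmeasured run, the echo preserves the seed's $\langle Z\rangle$. By Lemma 2 it changes the seed's $\langle X\rangle$ by at most $144u\gamma/(p\chi)+o(1)$. Thus
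$$C_{31}\le\cos\frac{2\pi}3+\frac{144\,u\gamma}{p\chi}\sin\frac\pi3+o(1).$$
This proves (11), with $C(\epsilon)=72\sqrt3\,u/p$. ∎

### 5. Upper bound (Result 4)

We adapt the classical-simulation argument of noisy metrology [18]. By Eq. (2), it suffices to bound the change in $\langle Q_3\rangle$ caused by a rotation $e^{-i\phi M}$ at $t_2$.

Fix $T>0$. Let $\vartheta(t)$ fall linearly from $\phi$ at $t_2$ to zero at $t_2+T$, and remain zero afterwards. Pass to the frame $\tilde\rho=e^{i\vartheta M}\rho\,e^{-i\vartheta M}$. This removes the rotation at $t_2$ and preserves the statistics of $M$ at every time. All four dissipators are unchanged, and the Hamiltonian becomes
$$\tilde H=e^{i\vartheta M}He^{-i\vartheta M}-\dot\vartheta M.$$
Replacing the first term by $H$ changes the final state by at most $2h\int|\vartheta|\,dt\le|\phi|hT$ in trace norm.

To treat the second term, represent dephasing by classical white-noise fields. The field coupled to $M$ is the collective field plus the mean of the $N$ individual fields. It is independent of the deviations from that mean, and its integral has variance $2\Gamma_*t$.

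The term $-\dot\vartheta M$ adds a drift $\phi/T$ to this Brownian motion for a time at most $T$. By the Cameron–Martin formula, the relative entropy between the two laws is at most $\phi^2/(4\Gamma_*T)$. Pinsker's inequality then bounds the change in $\langle Q_3\rangle$ by $|\phi|/\sqrt{2\Gamma_*T}$.

Choosing $T=\frac12(\Gamma_*h^2)^{-1/3}$, the total change is at most
$$|\phi|\Big(hT+\frac1{\sqrt{2\Gamma_*T}}\Big)=\frac32\,|\phi|\left(\frac h{\Gamma_*}\right)^{1/3}.$$
Finally, $\mathbb E|\phi|=1/(\sigma\sqrt{2\pi})$ and $3/(2\sqrt{2\pi})<0.6$. ∎
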